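# A short proof of the matrix Chernoff bound under ℓ∞-independence, with optimal dependence on the parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaufman, Kyng and Soldà proved a matrix Chernoff bound for homogeneous distributions on $\{0,1\}^n$ that are $\ell_\infty$-independent with parameter $D$. We give a short proof from calculus and Jensen's inequality. It needs no Golden–Thompson inequality, no Lieb theorem and no matrix variance estimate. It also improves the factor $1/D^2$ in the exponent to $1/D$, which is optimal.

## 1. Introduction

A random vector $\xi\in\{0,1\}^n$ is *$k$-homogeneous* if it always has exactly $k$ ones. It is (one-sided) *$\ell_\infty$-independent with parameter $D$* if

$$
\big\|\,\mathbb E[\xi\mid \xi_{\Lambda\cup\{i\}}\equiv 1]-\mathbb E[\xi\mid \xi_\Lambda\equiv 1]\,\big\|_1\le D \tag{1}
$$

for all $\Lambda\subseteq[n]$ and $i\in[n]$ with $\Pr[\xi_{\Lambda\cup\{i\}}\equiv1]>0$. To exclude trivial cases, we take $k\ge1$ and $D>0$.

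**Theorem 1.** *Let $\xi$ be $k$-homogeneous and $\ell_\infty$-independent with parameter $D$. Let $Y_1,\dots,Y_n$ be real symmetric $d\times d$ matrices with $0\preceq Y_j\preceq RI$, where $R>0$. Put $X=\sum_j\xi_jY_j$, and let $\mu_{\min}$ and $\mu_{\max}$ be the extreme eigenvalues of $\mathbb EX$. Then*

$$
\Pr\big[\lambda_{\max}(X)\ge(1+\delta)\mu_{\max}\big]\le d\exp\Big(-\frac{\delta^2\mu_{\max}}{(12+6\delta)\,RD}\Big)\qquad(\delta\ge0),
$$

$$
\Pr\big[\lambda_{\min}(X)\le(1-\delta)\mu_{\min}\big]\le d\exp\Big(-\frac{\delta^2\mu_{\min}}{(12-6\delta)\,RD}\Big)\qquad(0\le\delta\le1).
$$

### Previous results

Matrix Chernoff bounds for independent summands are due to Ahlswede and Winter [AW] and Tropp [T]. Kyng and Song [KS] treated homogeneous strongly Rayleigh distributions, losing a factor $\log k$ in the exponent.

Kaufman, Kyng and Soldà [KKS, Theorem 1.2] proved both bounds of Theorem 1 for $0\le\delta\le1$, with denominator $O(RD^2)$. Their explicit version, Theorem 5.1, has $20RD^2$.

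The only other proof I know is due to Adamczak and Kavvadias [AK]. They refine the argument of [KKS] to obtain a Bernstein inequality for summands that need not be positive semidefinite. Their exponent also has $D^2$ in the denominator.

Recently, Ercan [E] obtained matrix Chernoff bounds for Lorentzian distributions, using matrix entropy and Lieb's three-matrix inequality. That class does not contain all $\ell_\infty$-independent distributions.

### What is new

The proof in [KKS] reveals all $k$ ones of $\xi$, by induction on $k$. At each step it uses Golden–Thompson to split off a factor involving the random matrix $Z_v=\mathbb E[X\mid\xi_v=1]-\mathbb EX$. It then bounds the expectation of that factor in the semidefinite order. We make two changes.

1. **Perturb one coordinate at a time.** A vector of small $\ell_1$ norm is a convex combination of short coordinate steps. It therefore suffices to know that $F(x)=\operatorname{tr}\exp(\sum_jx_jY_j)$ is convex and satisfies $\partial_j^2F\le\partial_jF$. The induction uses nothing else about $F$ and contains no matrices.

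2. **Sample with replacement, and only about $k/D$ times.** By Jensen's inequality, we may replace $\xi/k$ by an average of random basis vectors drawn from the support of $\xi$. One draw moves the conditional mean of each later draw by at most $D/k$. With at most $k/D$ draws left, the total effect is no larger than the draw itself. So $D$ cancels from the induction step and enters only through the number of steps.

The table shows what happens to the ingredients of the earlier proof.

| Ingredient of [KKS] | In this proof |
|---|---|
| Golden–Thompson (Theorem 4.1) | Replaced by computing one second derivative |
| Operator inequalities for $AB+BA$ and $e^{A-B}$ (Facts 4.2, 4.3) | Only a scalar bound on $e^t$ is needed |
| Semidefinite bounds on $Z_v$ and $\mathbb EZ_v^2$ (Claim 5.4) | Not needed |
| Operator bound on an exponential moment of $Z_v$ (Lemma 5.3) | Replaced by convexity of $F$ |
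| Average multiplicative independence (Definition 4.4, Lemma 4.5) | Only the underlying Bayes identity remains, as (5) |

Three ideas are taken from [KKS]: conditioning on a random element of the support, carrying an arbitrary offset through the induction, and using the Bayes identity. The use of trace exponentials goes back to [AW]. The sampling step is in the spirit of Maurey's empirical method [P] and Hoeffding's comparison of sampling with and without replacement [H]. Inequality (3) below is standard. It is the infinitesimal form of the mean value trace inequality in [MJCFT].

## 2. Proof of Theorem 1

Dividing each $Y_j$ by $R$, we may assume $R=1$. Write $\mathbf e_1,\dots,\mathbf e_n$ for the standard basis of $\mathbb R^n$, and $|w|$ for the vector $(|w_1|,\dots,|w_n|)$. Define

$$
F(x)=\operatorname{tr}\exp\Big(\sum_jx_jY_j\Big),\qquad x\in\mathbb R^n .
$$

### 2.1. A calculus lemma

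**Lemma 2.** *The function $F$ is convex and its partial derivatives are nonnegative. If $0<r\le1$ and $\|w\|_1\le r$, then*

$$
F(x+w)\le F(x)+\big\langle\nabla F(x),\;w+\tfrac34r|w|\big\rangle. \tag{2}
$$

*Proof.* For symmetric $A$ and $B$, let $C=A+tB$ and $g(t)=\operatorname{tr}e^{C}$. The derivative formula $\frac{d}{dt}e^C=\int_0^1e^{uC}Be^{(1-u)C}\,du$ gives $g'=\operatorname{tr}(Be^C)$. Differentiate again, and evaluate in an orthonormal eigenbasis of $C$ with eigenvalues $\lambda_\alpha$. Convexity of the scalar exponential gives

$$
0\le g''=\sum_{\alpha,\beta}B_{\alpha\beta}^2\int_0^1e^{u\lambda_\alpha+(1-u)\lambda_\beta}\,du
\le\sum_{\alpha,\beta}B_{\alpha\beta}^2\,\frac{e^{\lambda_\alpha}+e^{\lambda_\beta}}2=\operatorname{tr}(B^2e^C). \tag{3}
$$

Thus $F$ is convex.

For $g(t)=F(x+t\mathbf e_j)$ we have $B=Y_j$ and $Y_j^2\preceq Y_j$, so $0\le g''\le g'$. Hence $\partial_jF\ge0$, and $e^{-t}g'(t)$ is nonincreasing. The latter implies that $g(t)-e^tg'(0)$ is largest at $t=0$. So, for $|t|\le1$,

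$$
F(x+t\mathbf e_j)-F(x)\le(e^t-1)\,\partial_jF(x)\le\big(t+\tfrac34t^2\big)\,\partial_jF(x).
$$

Finally, $w$ is a convex combination of the points $r\operatorname{sgn}(w_j)\,\mathbf e_j$, with weights $|w_j|/r$, and the origin, with the remaining weight. By convexity,

$$
F(x+w)-F(x)\le\sum_j\frac{|w_j|}{r}\big(r\operatorname{sgn}(w_j)+\tfrac34r^2\big)\,\partial_jF(x),
$$

which is (2). ∎

### 2.2. The induction

**Proposition 3.** *Let $a,b\in\mathbb R$ satisfy $r:=|a|+|b|\in(0,1]$ and $b=a+\frac34r^2$. Let $\xi$ be $k$-homogeneous and satisfy (1), and put $p=\mathbb E\xi$. Then, for every $x\in\mathbb R^n$ and every integer $0\le m\le k/D+1$,*

$$
\mathbb E\,F\Big(x+\frac{ma}{k}\,\xi\Big)\le F\Big(x+\frac{mb}{k}\,p\Big).
$$

*Proof.* We induct on $m$, for all $x$ and all such $\xi$ at once. The case $m=0$ is trivial. Assume the claim for some $m\le k/D$.

Given $\xi$, choose $v$ uniformly among the $k$ positions of its ones. Then $\mathbb E[\mathbf e_v\mid\xi]=\xi/k$ and $\Pr[v=i]=p_i/k$. The law of $\xi$ given $v=i$ is its law given $\xi_i=1$. This law on $\{0,1\}^n$ is again $k$-homogeneous and satisfies (1). Call its mean $p^i$, and set $p^i=p$ if $p_i=0$.

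Apply Jensen's inequality given $\xi$, and then the induction hypothesis given $v$:

$$
\begin{aligned}
\mathbb E\,F\Big(x+\frac{(m+1)a}{k}\,\xi\Big)
&\le\mathbb E\,F\Big(x+a\mathbf e_v+\frac{ma}{k}\,\xi\Big)\\
&\le\mathbb E\,F\Big(x+a\mathbf e_v+\frac{mb}{k}\,p^v\Big)=\mathbb E\,F(y+w^v),
\end{aligned}\tag{4}
$$

where

$$
y=x+\frac{mb}{k}\,p,\qquad w^i=a\mathbf e_i+\frac{mb}{k}\,(p^i-p).
$$

By homogeneity, the coordinates of each $w^i$ sum to $a$. By (1) and $m\le k/D$, we have $\|w^i\|_1\le|a|+|b|=r$. Moreover,

$$
p_i\,w^i_j=a\,p_i\mathbf 1_{\{i=j\}}+\frac{mb}{k}\operatorname{Cov}(\xi_i,\xi_j)=p_j\,w^j_i. \tag{5}
$$

Summing (5) over $i$, without and with absolute values, gives

$$
\mathbb E\,w^v_j=\frac{p_j}{k}\sum_iw^j_i=\frac{a\,p_j}{k},\qquad
\mathbb E\,|w^v_j|=\frac{p_j}{k}\,\|w^j\|_1\le\frac{r\,p_j}{k}.
$$

Now average (2) over $v$, using $\nabla F\ge0$ and $a+\frac34r^2=b$. Since $F$ lies above its tangent plane at $y$,

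$$
\mathbb E\,F(y+w^v)\le F(y)+\Big\langle\nabla F(y),\frac bk\,p\Big\rangle\le F\Big(y+\frac bk\,p\Big)=F\Big(x+\frac{(m+1)b}{k}\,p\Big).
$$

Together with (4), this is the claim for $m+1$. ∎

### 2.3. Markov's inequality

The case $\delta=0$ is trivial, so let $\delta>0$. Take $(\eta,\mu)=(\delta,\mu_{\max})$ for the upper tail and $(\eta,\mu)=(-\delta,\mu_{\min})$ for the lower tail. Set

$$
\theta=\frac{\eta}{6+3\eta},\qquad a=\theta-\tfrac32\theta^2,\qquad b=\theta+\tfrac32\theta^2 .
$$

Since $\eta\ge-1$, we have $|\theta|\le\frac13$. So $a$ and $b$ have the sign of $\eta$, and $r=2|\theta|\le1$. Also $b-a=3\theta^2=\frac34r^2$.

Apply Proposition 3 with $x=0$ and $m=\lfloor k/D\rfloor+1$. With $\tau=m/k\ge1/D$, it gives

$$
\mathbb E\operatorname{tr}e^{\tau aX}\le\operatorname{tr}e^{\tau b\,\mathbb EX}\le d\,e^{\tau b\mu}.
$$

In either case, on the tail event the matrix $aX$ has an eigenvalue at least $a(1+\eta)\mu$. There, $\operatorname{tr}e^{\tau aX}\ge e^{\tau a(1+\eta)\mu}$. By Markov's inequality, the event has probability at most

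$$
d\exp\big(-\tau\mu\,[a(1+\eta)-b]\big)
=d\exp\Big(-\frac{\tau\mu\,\eta^2}{12+6\eta}\Big)
\le d\exp\Big(-\frac{\eta^2\mu}{(12+6\eta)D}\Big).
$$

This proves Theorem 1. ∎

## 3. Strength of the result

**Theorem 1 implies the theorem of [KKS], including its explicit constant.** If $D\ge1$ and $\delta\le1$, then $(12\pm6\delta)D\le18D\le20D^2$. If $D<1$, then $\xi$ is deterministic and the bounds of [KKS] are trivial.

The last fact is noted in [AK, Remark 2.2], and here is a proof. Suppose $\xi$ is not deterministic, and view its outcomes as $k$-sets. Choose distinct possible outcomes $S$ and $T$ whose intersection $\Lambda$ is as large as possible, labelled so that $\Pr[S]\le\Pr[T]$. Pick $i\in S\setminus T$. By maximality, $S$ is the only possible outcome containing $\Lambda\cup\{i\}$. Hence $\Pr[\xi_i=1\mid\xi_\Lambda\equiv1]\le\frac12$. The vector in (1) therefore has $i$-th coordinate at least $\frac12$. Its coordinates sum to zero, so $D\ge1$.

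**A convention.** Condition (1) is the form of $\ell_\infty$-independence used in the proof in [KKS] (see their Section 4) and in [AK]. The introduction of [KKS] can also be read as omitting from (1) the coordinates $j$ for which $\Lambda\cup\{i,j\}$ is infeasible. Those coordinates are nonpositive, and all coordinates sum to zero. That reading therefore implies (1) with $2D$ in place of $D$, so only the absolute constant changes.

**The dependence on $D$ is optimal.** Let $D$ and $N$ be positive integers. Toss $N$ independent fair coins. Give each coin two blocks of $D$ coordinates, one for heads and one for tails. Set the chosen block to one and the other to zero.

The resulting vector is $ND$-homogeneous. Conditioning on one more coordinate either changes nothing or decides one coin, which moves $2D$ marginals by $\frac12$ each. So (1) holds.

Take $d=R=1$, with $Y_j=1$ on heads blocks and $Y_j=0$ on tails blocks. Then $X$ is $D$ times the number of heads, and its mean is $\mu=ND/2$. At $\delta=1$, both tail probabilities equal

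$$
2^{-N}=\exp\big(-(2\ln2)\,\mu/D\big).
$$

Thus the factor $D$ in Theorem 1 cannot be replaced by $o(D)$ in either tail, even for scalars.
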